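# Strong rate for the asset price in the rough Bergomi model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the strong approximation of the price $S$, rather than its logarithm, in the rough Bergomi model and in related lognormal Volterra models with roughness index $H\in(0,\frac12]$. An Euler scheme with step $h$, killed when its volatility exceeds a level of order $h^{-\gamma}$, satisfies $\mathbb E|\widehat S^h_T-S_T|\lesssim h^H$ for every correlation $\rho\in[-1,1]$. This includes $\rho>0$, where $S$ is a strict local martingale and the usual scheme does not converge in $L^1$. For $\rho<0$ the same rate holds in $L^p$, in the supremum norm, for all $p$ below the critical moment. In the rough Bergomi model the rate is optimal when $|\rho|<1$, and the martingale defect is Lipschitz in the maturity.

## 1. Introduction

The rough Bergomi model [2] is not Markovian and has no known characteristic function, so it is mostly used through simulation. The integrability of its price depends on the spot-volatility correlation $\rho$. Gassiat [9] proved that $S$ is a martingale if and only if $\rho\le0$, and that its moments of order above $1/(1-\rho^2)$ are then infinite. Bourdon and Jeannin [6] recently showed that all lower moments are finite when $\rho<0$. The Markovian counterparts are in [16, 17, 22], and general martingale criteria for Volterra models are in [12]. For $\rho>0$ the martingale defect $1-\mathbb E[S_T]$ is positive, and in the SABR model it serves as a bubble indicator [20].

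The convergence theory of simulation schemes concerns the log-price or its martingale part. There, the strong rate is $H$ [3, 19], and weak convergence and weak rates are studied in [1, 8, 10, 13]. Two obstructions prevent these results from being exponentiated.

The first is that the standard discretised price has no finite moment of order $p>1$, whatever the correlation (Remark 2.8). Uniform integrability therefore cannot come from moment bounds; see [14, 21] for related phenomena. The second is that the discretised price has mean one, so it cannot converge in $L^1$ when $\rho>0$. We are not aware of any strong convergence rate for the rough Bergomi price itself.

The closest result is due to Jacquier [15], who obtained a strong rate for scalar strict local martingales $dX=\sigma(X)dW$. We use two techniques from that paper: killing the scheme at a negative power of the step, a scaling that goes back to Mao [18], and separating the truncation error from the discretisation error. Our setting differs in three respects:

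1. There is no Markov property and no Lamperti transform.
2. The rate in [15] requires a moment of order greater than one, whereas our $L^1$ estimate uses none.
3. The decay of the truncation error is a hypothesis in [15], checked for the CEV model through explicit Bessel laws. No such laws are available here.

The third point is the main difficulty. When $S$ is the numéraire, the volatility solves a Volterra equation that may explode, and we must show that it rarely comes close to exploding without doing so. We observe that the noise paths for which it survives form a convex set. Gaussian log-concavity [5] then shows that few paths lie near the boundary of this set, in the spirit of Tsirelson's theorem on Gaussian maxima [23]. Away from the boundary we bound the solution by the concave transform of Brezis, Cazenave, Martel and Ramiandrisoa [7]. This step needs a Volterra chain-rule inequality, of a kind also used in [6, 12].

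For the killed scheme $\widehat S^h$ and the standard scheme $S^h$ we obtain, for every $\rho\in[-1,1]$,
$$
\mathbb E\big|\widehat S^h_T-S_T\big|\lesssim h^H,\qquad \mathbb E\big|S^h_T-S_T\big|=1-\mathbb E[S_T]+O(h^H).
$$
Throughout, $\lesssim$ hides a constant that does not depend on $h$, on time variables or on truncation levels. Section 2 presents the model, the scheme and the results. Section 3 specialises them to the rough Bergomi model, and Section 4 contains the proofs.

## 2. Setting and main results

Fix $T>0$ and $\rho\in[-1,1]$. Let $W,W^\perp$ be independent Brownian motions for a filtration $(\mathcal F_t)$ satisfying the usual conditions, and put $B=\rho W+\sqrt{1-\rho^2}\,W^\perp$. We consider
$$
dS_t=S_t\sigma_t\,dB_t,\quad S_0=1,\qquad \sigma_t=e^{X_t},\qquad X_t=m(t)+Y_t,\qquad Y_t=\int_0^tK(t-s)\,dW_s. \tag{2.1}
$$

**Assumption 2.1.** For some $H\in(0,\frac12]$, the function $m$ is $H$-Hölder on $[0,T]$, and $K:(0,T]\to(0,\infty)$ is non-increasing with $K(t)\lesssim t^{H-1/2}$.

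This assumption is in force throughout. It covers the rough Bergomi, lognormal SABR and exponential Ornstein–Uhlenbeck models. We write
$$
\alpha=H+\tfrac12,\qquad Z^*_t=\sup_{s\le t}|Z_s|,\qquad (K*g)(t)=\int_0^tK(t-s)g(s)\,ds.
$$

### 2.1. Martingale defect and truncation

For $f\in C[0,T]$, let $u[f]$ be the maximal continuous solution of
$$
u=\rho\,K*e^{f+u}. \tag{2.2}
$$
By the standard local theory [11, Chapter 12], it is unique. Either it exists on $[0,T]$, in which case we set $\zeta(f)=\infty$, or it becomes unbounded at a time $\zeta(f)\le T$. If $\rho\le0$, then $-K*e^f\le u[f]\le0$, so $\zeta(f)=\infty$.

By Lemma 4.2 below, the martingale defect is
$$
\mathfrak d_t:=1-\mathbb E[S_t]=\mathbb P(\zeta(X)\le t).
$$
Part (i) of the next theorem controls the mass lost by truncating the volatility. Part (ii) concerns the law of the explosion time.

**Theorem 2.2.**

(i) We have $\sup_{t\le T}\mathbb E[S_t(\sigma^*_t)^r]<\infty$ for every $r\in(0,1)$, and for every $r>0$ if $\rho\le0$.

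(ii) Suppose that $K$ is a multiple of $t^{H-1/2}$, and that $m\in C^1((0,T])$ with $t\,m'(t)$ bounded. Then $t\mapsto\mathfrak d_t$ is Lipschitz on $[0,T]$. Equivalently, $\zeta(X)$ has a bounded density on $[0,T]$.

### 2.2. Discretisation scheme

**Definition 2.3.** Let $h=T/N$ and $t_k=kh$. For $k<N$, let $K_k$ be deterministic weights satisfying, uniformly in $k$,
$$
\|K_k-K(t_k-\cdot)\|_{L^1(0,t_k)}\lesssim h^\alpha,\qquad \|K_k-K(t_k-\cdot)\|_{L^2(0,t_k)}\lesssim h^H. \tag{2.3}
$$
For $t\in[t_k,t_{k+1})$, the last interval being closed, set
$$
\sigma^h_t=\exp\Big\{m(t_k)+\int_0^{t_k}K_k(s)\,dW_s\Big\},\qquad S^h_t=\exp\Big\{\int_0^t\sigma^h_s\,dB_s-\frac12\int_0^t(\sigma^h_s)^2ds\Big\}.
$$
We call $S^h$ the *standard scheme*. The *killed scheme* at level $R$ is
$$
\widehat S^h_t=S^h_t\,\mathbf 1_{\{t<\kappa\}},\qquad \kappa=\min\{t_k:\ k<N,\ \sigma^h_{t_k}>R\},\qquad \min\emptyset=\infty.
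$$

**Assumption 2.4.** The level is $R=R_0h^{-\gamma}$, where $R_0>0$ is fixed and
$$
0<\gamma<\min\Big\{2H,\frac{2H+1}{3}\Big\}.
$$
If $\rho>0$, we also require $\gamma>H$.

The choice $\gamma=5H/4$ is always admissible.

### 2.3. Convergence results

**Theorem 2.5.** Under Assumption 2.4, for every $\rho\in[-1,1]$ and all small $h$,
$$
\sup_{t\le T}\mathbb E\big|\widehat S^h_t-S_t\big|\lesssim h^H.
$$
The standard scheme satisfies $0\le\mathbb E|S^h_t-S_t|-\mathfrak d_t\lesssim h^H$, uniformly in $t\le T$.

When higher moments exist, the rate extends to all orders below the critical one.

**Theorem 2.6.** Let $\rho\le0$ and $p\ge1$, and suppose that $\mathbb E[S_T^{p_1}]<\infty$ for some $p_1>p$. If $\gamma\in(0,H/3)$, then for all small $h$,
$$
\Big\|\sup_{t\le T}\big|\widehat S^h_t-S_t\big|\Big\|_{L^p}\lesssim h^H.
$$

Both $S^h_T$ and $\widehat S^h_T$ are measurable with respect to the $\sigma$-field $\mathcal G_h$ generated by the whole path of $W$ and by $(W^\perp_{t_k})_{k\le N}$. No method using this information has a better rate. The corresponding barrier for the log-price was found in [19].

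**Theorem 2.7.** If $|\rho|<1$ and $K(t)\gtrsim t^{H-1/2}$, then $\mathbb E|V-S_T|\gtrsim h^H$, uniformly over all $\mathcal G_h$-measurable random variables $V$.

**Remark 2.8.** Some modification of $S^h$ is needed in Theorem 2.6. For $p>1$ and $N\ge2$,
$$
\mathbb E\big[(S^h_T)^p\,\big|\,\mathcal F_{t_{N-1}}\big]=(S^h_{t_{N-1}})^p\exp\big\{\tfrac12p(p-1)h\,(\sigma^h_{t_{N-1}})^2\big\}.
$$
Given $\mathcal F_{t_{N-2}}$, the logarithms of $S^h_{t_{N-1}}$ and $\sigma^h_{t_{N-1}}$ are jointly Gaussian. The second is non-degenerate unless $K_{N-1}$ vanishes on $(t_{N-2},t_{N-1})$. Apart from that case, $\mathbb E[(S^h_T)^p]=\infty$.

## 3. Application: the rough Bergomi model

Let $\eta>0$ and let $\xi_0\in C^1([0,T])$ be a positive forward variance curve. The rough Bergomi model is (2.1) with
$$
K(t)=\eta\sqrt{H/2}\;t^{H-1/2},\qquad m(t)=\tfrac12\log\xi_0(t)-\tfrac14\eta^2t^{2H}.
$$
We use two known facts about it.

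- If $\rho>0$, then $\mathfrak d_T>0$ [9, Theorem 1].
- Put $p_\rho=1/(1-\rho^2)$, with $p_{-1}=\infty$. If $\rho<0$, then $\mathbb E[S_T^p]$ is finite for $0<p<p_\rho$ [6, Theorem 1] and infinite for $p>p_\rho$ [9, Theorem 2].

**Proposition 3.1.** Simulate the volatility exactly on the grid, by left-point Riemann sums, or by the hybrid scheme [4]. Then:

(i) If $\rho>0$ and $\gamma=5H/4$, then $\mathbb E|\widehat S^h_T-S_T|\lesssim h^H$, whereas $\mathbb E|S^h_T-S_T|\to\mathfrak d_T>0$.

(ii) If $\rho\le0$ and $\gamma=H/4$, both schemes converge in $L^1$ at rate $H$.

(iii) If $\rho<0$ and $\gamma=H/4$, the killed scheme converges at rate $H$ in $L^p$, in the supremum norm, for every $p\in[1,p_\rho)$.

(iv) If $|\rho|<1$, these rates are optimal in the sense of Theorem 2.7.

(v) The map $t\mapsto\mathbb E[S_t]$ is Lipschitz on $[0,T]$.

*Proof.* The hypotheses on $K$ and $m$ in Section 2 all hold, so only (2.3) needs checking. In each method, $K_k(s)\in[K(ih),K((i-1)h)]$ when $t_k-s\in((i-1)h,ih)$ and $i\ge2$. On the remaining cell, $K_k$ has $L^2$ norm $\lesssim h^H$. For $j\in\{1,2\}$, telescoping gives
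$$
\|K_k-K(t_k-\cdot)\|_{L^j}^j\lesssim h^{1+j(H-1/2)}+hK(h)^j\lesssim h^{1+j(H-1/2)}.\qquad\square
$$

**Remark 3.2.** For $\rho>0$, the killed scheme approximates $\mathbb E[(S_T-k)^+]$ and $\mathfrak d_T$ with bias $O(h^H)$. By put-call parity, the call price of the standard scheme converges instead to $\mathbb E[(S_T-k)^+]+\mathfrak d_T$. We do not treat the endpoint $p=p_\rho$ for $\rho<0$, nor lower bounds for $|\rho|=1$.

## 4. Proofs

We take $h$ small enough that $h\le1\le R$, and write $O(h^\infty)$ for a quantity that is $\lesssim h^n$ for every $n$. Define
$$
\Delta=\log\sigma-\log\sigma^h,\qquad D=\log S^h-\log S,\qquad \tau_M=\inf\{s:\sigma_s\ge M\}\wedge T.
$$

### 4.1. Preliminaries

Extend $K$ by zero to $(-\infty,0]$. We have $(a-b)^j\le a^j-b^j$ for $a\ge b\ge0$ and $j\in\{1,2\}$. The monotonicity of $K$ therefore gives, for $s\le t$,
$$
\int_0^t|K(t-r)-K(s-r)|^j\,dr\le2\int_0^{t-s}K(r)^j\,dr\lesssim(t-s)^{1+j(H-1/2)}. \tag{4.1}
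$$
Thus $Y$ has a continuous version, and $e^{Y^*_T}$ has moments of all orders by Fernique's theorem. On the $k$-th cell, (2.3) and (4.1) give
$$
\Delta_t=m(t)-m(t_k)+\int_0^te(t,s)\,dW_s,\qquad \|e(t,\cdot)\|_{L^1}\lesssim h^\alpha,\quad\|e(t,\cdot)\|_{L^2}\lesssim h^H, \tag{4.2}
$$
where $e(t,s)=K(t-s)-K_k(s)\mathbf 1_{\{s<t_k\}}$.

**Lemma 4.1.** There is $c>0$ such that $\mathbb P(\Delta^*_T>x)\lesssim N\exp\{-cx^2h^{-2H}\}$ for all $x>0$. For every $q\ge1$,
$$
\sup_{t\le T}\|\Delta_t\|_{L^q}\lesssim h^H,\qquad \mathbb E\big[e^{q\Delta^*_T}\big]\lesssim1,\qquad\|D^*_T\|_{L^q}\lesssim h^H.
$$

*Proof.* The bound on $\|\Delta_t\|_{L^q}$ follows from (4.2). On the $k$-th cell, $\Delta_t=\Delta_{t_k}+X_t-X_{t_k}$. By (4.1) and Dudley's entropy bound, the supremum of $|\Delta|$ over the cell has mean $\lesssim h^H$. Gaussian concentration and a union bound give the tail estimate, and integrating it gives the exponential moments.

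Finally,
$$
|\sigma^h-\sigma|+|(\sigma^h)^2-\sigma^2|\lesssim(1+\sigma^2)e^{2|\Delta|}|\Delta|,
$$
so the last bound follows from the Burkholder–Davis–Gundy and Hölder inequalities. $\square$

We will repeatedly use the following change of measure. Let $\theta$ be $\sigma$ or $\sigma^h$, and let $Z$ be $S$ or $S^h$ accordingly. Let $\tau\le T$ be a stopping time with $\theta\le M$ on $[0,\tau)$. Then $d\mathbb Q=Z_\tau\,d\mathbb P$ defines a probability measure, and
$$
\mathbb Q(A)=\mathbb E[Z_t\mathbf 1_A]\qquad\text{whenever }A\in\mathcal F_t\text{ and }A\subset\{t\le\tau\}. \tag{4.3}
$$
By Girsanov's theorem, the processes
$$
\widetilde W=W-\rho\int_0^{\cdot\wedge\tau}\theta_s\,ds,\qquad \widetilde B=B-\int_0^{\cdot\wedge\tau}\theta_s\,ds
$$
are $\mathbb Q$-Brownian motions. Let $\widetilde X$ and $\widetilde\Delta$ be built from $\widetilde W$ in the same way as $X$ and $\Delta$ are built from $W$. Then, by (2.1) and (4.2),
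$$
\log\sigma_s=\widetilde X_s+\rho(K*\theta)(s)\quad(s\le\tau),\qquad |\Delta_s|\le|\widetilde\Delta_s|+Ch^\alpha M\quad(s\le T). \tag{4.4}
$$

The next lemma is a version of the classical argument in [9, 22].

**Lemma 4.2.** For $t\le T$ and every Borel function $F\ge0$ on $C[0,t]$,
$$
\mathbb E[S_tF(\log\sigma)]=\mathbb E\big[F(X+u[X])\,\mathbf 1_{\{\zeta(X)>t\}}\big].
$$

*Proof.* Take $\theta=\sigma$ and $\tau=\tau_M$. By (4.4), $\log\sigma-\widetilde X$ solves (2.2) with $f=\widetilde X$ on $[0,\tau_M]$. By uniqueness, it equals $u[\widetilde X]$ there. Hence
$$
\{\sigma^*_t<M\}=\Big\{\zeta(\widetilde X)>t,\ \sup_{[0,t]}e^{\widetilde X+u[\widetilde X]}<M\Big\}.
$$
Apply (4.3) on this event. The law of $\widetilde X$ under $\mathbb Q$ is that of $X$ under $\mathbb P$, so the claim follows by letting $M\uparrow\infty$. $\square$

The next two lemmas describe the set $\mathcal C_t=\{f\in C[0,T]:\zeta(f)>t\}$.

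**Lemma 4.3.** Let $\rho>0$ and $t\in(0,T]$.

(i) A function $f$ belongs to $\mathcal C_t$ if and only if some $v\in C[0,t]$ satisfies $v\ge\rho K*e^{f+v}$. In that case $0\le u[f]\le v$ on $[0,t]$.

(ii) The set $\mathcal C_t$ is Borel and convex. If $f\in\mathcal C_t$ and $g\le f$ on $[0,t]$, then $g\in\mathcal C_t$.

(iii) Let $M>1$ and $e^{-x}=1-1/M$. If $f+x\in\mathcal C_t$, then $u[f]\le\log M$ on $[0,t]$.

*Proof.* (i) If $f\in\mathcal C_t$, take $v=u[f]$. Conversely, suppose such a supersolution $v$ exists. The iterates $u_0=0$, $u_{n+1}=\rho K*e^{f+u_n}$ increase and stay below $v$. They are equicontinuous by (4.1), so they converge to a continuous solution on $[0,t]$.

(ii) The same argument shows that $\mathcal C_t=\{f:\sup_n\sup_{[0,t]}u_n<\infty\}$, which is a Borel set. The inequality in (i) is preserved by convex combinations of pairs $(f,v)$, and also when $f$ is decreased.

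(iii) Let $w=u[f+x]$, so that $w=K*g$ with $g=\rho e^{f+x+w}>0$. Define
$$
\Phi(z)=-\log\big(M^{-1}+(1-M^{-1})e^{-z}\big).
$$
This function is increasing and concave, and it satisfies
$$
\Phi(0)=0,\qquad \Phi\le\log M,\qquad \Phi'(z)=e^{\Phi(z)-z-x}.
$$
Fix $s\le t$ and put $U(r)=\int_0^rK(s-r')g(r')\,dr'$ for $r\le s$. Then $U(s)=w(s)$. Also $U(r)\le w(r)$, because $K$ is non-increasing. Since $\Phi'$ is decreasing,
$$
\Phi(w(s))=\int_0^s\Phi'(U(r))K(s-r)g(r)\,dr\ge\big(K*(\Phi'(w)g)\big)(s)=\rho\big(K*e^{f+\Phi(w)}\big)(s).
$$
So $\Phi(w)$ is a supersolution for $f$, and (i) gives $u[f]\le\Phi(w)\le\log M$. $\square$

For $\rho>0$, $x\in\mathbb R$ and $b\ge1$, put
$$
G_t(x,b)=\mathbb P(x+m+bY\in\mathcal C_t).
$$
This is non-increasing in $t$ and in $x$. Replacing $(m,K,\rho)$ by $(m+x,bK,\rho/b)$ leaves (2.2) unchanged. By Lemma 4.2, $G_t(x,b)$ is therefore the mean at time $t$ of the price in that model. Prices are strictly positive, so
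$$
G_t(x,b)\ge G_T(x,b)>0. \tag{4.5}
$$

**Lemma 4.4.** Let $\rho>0$, $x_1\in\mathbb R$, $b_1\ge1$ and $\vartheta\in[0,1]$. Define $b$ and $x$ by
$$
\frac1b=1-\vartheta+\frac{\vartheta}{b_1},\qquad x=\frac{\vartheta b}{b_1}\,x_1.
$$
Then
$$
G_t(0,1)-G_t(x,b)\le\vartheta\log\frac1{G_t(x_1,b_1)}.
$$

*Proof.* Let $A(x,b)=\{y\in C[0,T]:x+m+by\in\mathcal C_t\}$ and $\omega=\vartheta b/b_1\in[0,1]$. Note that $1-\omega=(1-\vartheta)b$. For $y_0\in A(0,1)$ and $y_1\in A(x_1,b_1)$, convexity of $\mathcal C_t$ gives
$$
x+m+b\big((1-\vartheta)y_0+\vartheta y_1\big)=(1-\omega)(m+y_0)+\omega(x_1+m+b_1y_1)\in\mathcal C_t.
$$
Hence $(1-\vartheta)A(0,1)+\vartheta A(x_1,b_1)\subset A(x,b)$.

By Borell's theorem [5], a Gaussian measure $\mu$ on a separable Banach space satisfies $\mu(A)\ge\mu(A_0)^{1-\vartheta}\mu(A_1)^\vartheta$ for all Borel sets with $A\supset(1-\vartheta)A_0+\vartheta A_1$. Applying this to the law of $Y$,
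$$
G_t(x,b)\ge G_t(0,1)^{1-\vartheta}G_t(x_1,b_1)^\vartheta\ge G_t(0,1)\big(1+\vartheta\log G_t(x_1,b_1)\big).
$$
The claim follows because $G_t(0,1)\le1$. $\square$

### 4.2. Proof of Theorem 2.2

If $\rho\le0$, then $u[X]\le0$ and $\zeta(X)=\infty$, so both claims follow from Lemma 4.2. Assume now that $\rho>0$.

(i) Let $M\ge2$ and $x=-\log(1-1/M)$, so that $x\le2/M\le1$. We apply Lemma 4.3(iii), then Lemma 4.4 with $x_1=b_1=1$ and $\vartheta=x$, and finally (4.5):
$$
\mathbb P\Big(\zeta(X)>t,\ \sup_{[0,t]}e^{u[X]}>M\Big)\le G_t(0,1)-G_t(x,1)\le\frac2M\log\frac1{G_T(1,1)}.
$$
So $\mathbf 1_{\{\zeta(X)>t\}}\sup_{[0,t]}e^{u[X]}$ has finite moments of every order below one, uniformly in $t$. The variable $e^{X^*_T}$ has all moments. Lemma 4.2 and Hölder's inequality now give (i).

(ii) Let $L=\sup_t|t\,m'(t)|$. Take $0<t<t'\le T$ with $\lambda:=\log(t'/t)\le1$.

Since $K$ is homogeneous, $v$ is a supersolution for $f$ on $[0,t']$ if and only if $v(e^\lambda\cdot)$ is a supersolution for $\alpha\lambda+f(e^\lambda\cdot)$ on $[0,t]$. On $[0,t]$, the process $Y_{e^\lambda\cdot}$ has the law of $e^{H\lambda}Y$, and $m(e^\lambda\cdot)\le m+L\lambda$. Lemma 4.3 therefore gives
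$$
\mathbb E[S_{t'}]\ge G_t\big((\alpha+L)\lambda,\,e^{H\lambda}\big).
$$
Apply Lemma 4.4 with
$$
b_1=2,\qquad x_1=\frac{\alpha+L}{H},\qquad \vartheta=2(1-e^{-H\lambda})\le\lambda.
$$
Then $b=e^{H\lambda}$ and $x=(e^{H\lambda}-1)x_1\ge(\alpha+L)\lambda$. Using also (4.5),
$$
0\le\mathfrak d_{t'}-\mathfrak d_t\le\lambda\log\frac1{G_t(x_1,2)}\lesssim\lambda\big(1-G_t(x_1,2)\big).
$$
The constant $v\equiv1$ is a supersolution on $[0,t]$ for $x_1+m+2Y$ as soon as $Ce^{2Y^*_T}t^\alpha\le1$, for a suitable $C$. Markov's inequality then gives $1-G_t(x_1,2)\lesssim t$. Hence $\mathfrak d_{t'}-\mathfrak d_t\lesssim\lambda t\le t'-t$.

The same supersolution shows that $\mathfrak d_t\lesssim t$. Thus $\mathfrak d$ is Lipschitz on $[0,T]$. $\square$

### 4.3. Proof of Theorem 2.5

We first bound the discretisation error while the volatility stays below $M$. Under $\mathbb Q$, the integrated volatility is then only of order $\log M$. The error therefore grows like $M^{1/2}$ rather than $M$, which is slow enough to be summed against the tail in Theorem 2.2(i).

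**Lemma 4.5.** Under Assumption 2.4, define $\mathbb Q$ as in (4.3) in either of the following cases:

(a) $\theta=\sigma$ and $\tau=\tau_M$, with $1\le M\le2R$;

(b) $\theta=\sigma^h$ and $\tau=\kappa\wedge T$, with $M=R$.

Then $\mathbb Q(\Delta^*_T>1)=O(h^\infty)$. Moreover, for all $\varepsilon>0$ and $q\ge1$,
$$
\|D^*_\tau\|_{L^q(\mathbb Q)}\lesssim a_M:=M^{\frac12+\varepsilon}\,(h^H+h^\alpha M).
$$

*Proof.* It suffices to treat small $\varepsilon$. Since $\gamma<2H$ and $\gamma<2\alpha/3$, we may then assume that
$$
a_M\lesssim h^{c}\quad\text{for some }c>0\text{ and all }M\le2R. \tag{4.6}
$$
In particular $h^\alpha M\to0$, so the first claim follows from (4.4) and Lemma 4.1.

*Step 1: integrated volatility.* Put $\Xi=\exp\{\widetilde X^*_T+\widetilde\Delta^*_T\}$. By Lemma 4.1, each of its $\mathbb Q$-moments is bounded uniformly in $h$ and $M$. For $s<\tau$, (4.4) gives
$$
|\log\theta_s-\log\sigma_s|\le|\Delta_s|\le C+\widetilde\Delta^*_T.
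$$
If $\rho>0$, then
$$
\rho K(T)\int_0^s\theta_r\,dr\le\rho(K*\theta)(s)=\log\sigma_s-\widetilde X_s\le\log M+C+\log\Xi.
$$
If $\rho\le0$, then $\sigma_s\le e^{\widetilde X_s}$, so $\theta_s\lesssim\Xi$. In both cases,
$$
\int_0^\tau\theta_s\,ds\lesssim(1+\log M)\,\Xi. \tag{4.7}
$$

*Step 2: quadratic variation.* Let $\Gamma_t=\int_0^t(\sigma^h_s-\sigma_s)^2ds$. On $[0,\tau)$ we have
$$
|\sigma^h-\sigma|\le\theta|\Delta|e^{|\Delta|}\lesssim\Xi\,\theta|\Delta|.
$$
Apply Hölder's inequality in time with exponents $n/(n-1)$ and $n$, and use $\theta\le M$:
$$
\Gamma_\tau\lesssim\Xi^2\,M^{1+\frac1n}\Big(\int_0^\tau\theta_s\,ds\Big)^{1-\frac1n}\|\Delta\|^2_{L^{2n}(0,T)}.
$$
By (4.4) and Lemma 4.1, $\|\Delta\|_{L^{2n}(0,T)}$ is $\lesssim h^H+h^\alpha M$ in every $L^q(\mathbb Q)$. Taking $n>1/\varepsilon$ and using (4.7), we obtain $\|\Gamma_\tau^{1/2}\|_{L^q(\mathbb Q)}\lesssim a_M$ for every $q$.

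*Step 3: conclusion.* For $t\le\tau$,
$$
D_t=\int_0^t(\sigma^h_s-\sigma_s)\,d\widetilde B_s\mp\tfrac12\Gamma_t,
$$
with the minus sign in case (a) and the plus sign in case (b). The Burkholder–Davis–Gundy inequality gives $\|D^*_\tau\|_{L^q(\mathbb Q)}\lesssim a_M+a_M^2$. By (4.6), this is $\lesssim a_M$. $\square$

*Proof of Theorem 2.5.* Since $|e^z-1|\le2|z|$ for $|z|\le1$,
$$
\big|\widehat S^h_t-S_t\big|\le S_t\mathbf 1_{\{\kappa\le t\}}+2S_t(1\wedge|D_t|)+S^h_t\mathbf 1_{\{t<\kappa,\ |D_t|>1\}}. \tag{4.8}
$$
We bound the expectation of each term. Theorem 2.2(i) applies with $r=H/\gamma$, because $\gamma>H$ when $\rho>0$. Markov's inequality then gives
$$
\mathbb E\big[S_t\mathbf 1_{\{\sigma^*_t\ge R/e\}}\big]\lesssim R^{-H/\gamma}\lesssim h^H. \tag{4.9}
$$

*First term.* If $\kappa\le t$, then $\sigma^h_\kappa>R$, and hence
$$
\{\kappa\le t\}\subset\{\sigma^*_t\ge R/e\}\cup\{\sigma^*_t<R,\ \Delta^*_t>1\}.
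$$
The first event is covered by (4.9). The second contributes $O(h^\infty)$, by (4.3) and Lemma 4.5(a) with $M=R$.

*Second term.* Let $J=\lceil\log_2R\rceil$, and set
$$
E_0=\{\sigma^*_t<1\},\qquad E_j=\{2^{j-1}\le\sigma^*_t<2^j\}\quad(1\le j\le J).
$$
The complement of their union is covered by (4.9).

Let $\mathbb Q_j$ be the measure of Lemma 4.5(a) with $M=2^j$, and take $\varepsilon=1/12$. By (4.3) and Theorem 2.2(i),
$$
\mathbb Q_j(E_j)=\mathbb E[S_t\mathbf 1_{E_j}]\lesssim2^{-j(1-\varepsilon)}.
$$
Hölder's inequality under $\mathbb Q_j$ yields
$$
\mathbb E\big[S_t|D_t|\mathbf 1_{E_j}\big]\le\big\|D^*_{\tau_{2^j}}\big\|_{L^{1/\varepsilon}(\mathbb Q_j)}\,\mathbb Q_j(E_j)^{1-\varepsilon}\lesssim2^{-j/4}\big(h^H+h^\alpha2^j\big).
$$
Summing over $j$, and using $\gamma<2/3$,
$$
\mathbb E\big[S_t(1\wedge|D_t|)\big]\lesssim h^H+h^{H+\frac12}R^{3/4}\lesssim h^H. \tag{4.10}
$$

*Third term.* By (4.3), its expectation is at most $\mathbb Q(D^*_\tau>1)$ in case (b) of Lemma 4.5. By (4.6) and Markov's inequality, this is $\lesssim h^{cq}$ for every $q$.

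This proves the first assertion. For the second, conditioning on successive cells gives $\mathbb E[S^h_t]=1$. Therefore
$$
\mathbb E|S^h_t-S_t|=\mathfrak d_t+2\,\mathbb E\big[(S_t-S^h_t)^+\big].
$$
Since $(S_t-S^h_t)^+\le S_t(1\wedge|D_t|)$, the claim follows from (4.10). $\square$

### 4.4. Proof of Theorem 2.6

Since $\gamma<H/3$, we can choose $\beta\in(\gamma,H-2\gamma)$. Let $E=\{\Delta^*_T\le h^{H-\beta}\}$, so that $\mathbb P(E^c)\lesssim N\exp\{-ch^{-2\beta}\}$ by Lemma 4.1. With $\tau=\kappa\wedge T$,
$$
\sup_{t\le T}\big|\widehat S^h_t-S_t\big|\le S^*_T\mathbf 1_{E^c\cup\{\kappa\le T\}}+(S^h)^*_\tau\mathbf 1_{E^c}+\mathbf 1_E\,(S^h-S)^*_\tau.
$$
As $\rho\le0$, $S$ is a martingale, and Doob's inequality gives $S^*_T\in L^{p_1}$.

*First term.* The event $E\cap\{\kappa\le T\}$ is contained in $\{\sigma^*_T>R/e\}$, which has probability $O(h^\infty)$. By Hölder's inequality, the first term is $O(h^\infty)$ in $L^p$.

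*Second term.* Since $\sigma^h\le R$ on $[0,\tau)$, Doob's inequality gives
$$
\mathbb E\big[((S^h)^*_\tau)^{2p}\big]\lesssim\exp\{p(2p-1)TR^2\}\le\exp\{Ch^{-2\gamma}\}.
$$
Because $\beta>\gamma$, the Cauchy–Schwarz inequality shows that the second term is also $O(h^\infty)$ in $L^p$.

*Third term.* Let $\nu=\tau\wedge\inf\{t:|\Delta_t|>h^{H-\beta}\}$, which equals $\tau$ on $E$. On $[0,\nu)$,
$$
(\sigma^h-\sigma)^2\le|(\sigma^h)^2-\sigma^2|\lesssim R^2h^{H-\beta}\lesssim1.
$$
Hence $D_{\cdot\wedge\nu}$ is the sum of a bounded process and a continuous martingale with bounded quadratic variation, with bounds independent of $h$. It follows that $\mathbb E[e^{qD^*_\nu}]\lesssim1$ for every $q$.

The third term is at most $S^*_T\,D^*_T\,e^{D^*_\nu}$. By Hölder's inequality and Lemma 4.1, its $L^p$ norm is $\lesssim h^H$. $\square$

### 4.5. Proof of Theorem 2.7

Let $\bar\sigma$ be the function equal on each cell to the average of $\sigma$ over that cell, and put $\Lambda=\int_0^T(\sigma_s-\bar\sigma_s)^2ds$. Given $W$, the Wiener integral $\int_0^T(\sigma-\bar\sigma)\,dW^\perp$ is independent of the grid values of $W^\perp$.

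Given $\mathcal G_h$, the variable $\log S_T$ is therefore Gaussian, with some mean $\mu$ and standard deviation $a=\sqrt{(1-\rho^2)\Lambda}$. Each of the events $\{S_T\ge e^{\mu+a}\}$ and $\{S_T\le e^{\mu-a}\}$ has conditional probability at least $1/8$. Thus, for any $\mathcal G_h$-measurable $V$,
$$
\mathbb E\big[|V-S_T|\,\big|\,\mathcal G_h\big]\ge\tfrac18\big(e^{\mu+a}-e^{\mu-a}\big)\ge\tfrac14\,a\,e^\mu. \tag{4.11}
$$

By the mean value theorem,
$$
\Lambda\ge\Big(\inf_{[0,T]}\sigma\Big)^2\Lambda_0,\qquad \Lambda_0:=\frac1{2h}\sum_{k<N}\iint_{[t_k,t_{k+1}]^2}(X_s-X_r)^2\,ds\,dr.
$$
Since
$$
\operatorname{Var}(Y_s-Y_r)\ge\int_0^{|s-r|}K(z)^2dz\gtrsim|s-r|^{2H},
$$
we have $\mathbb E[\Lambda_0]\gtrsim h^{2H}$. Minkowski's inequality and (4.1) give $\|\Lambda_0\|_{L^2}\lesssim h^{2H}$. By the Paley–Zygmund inequality, there is $c_0>0$, independent of $h$, such that $\mathbb P(\Lambda_0\ge c_0h^{2H})\ge c_0$.

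Finally, $e^\mu$ is a conditional median of $S_T$, so $\mathbb P(e^\mu<\delta)\le2\,\mathbb P(S_T<\delta)$. Choose $\delta>0$, independent of $h$, such that
$$
2\,\mathbb P(S_T<\delta)+\mathbb P\Big(\inf_{[0,T]}\sigma<\delta\Big)\le\frac{c_0}{2}.
$$
With probability at least $c_0/2$ we then have $ae^\mu\ge\delta^2\sqrt{(1-\rho^2)c_0}\;h^H$. Taking expectations in (4.11) completes the proof. $\square$
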